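\documentclass[leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{cnstr}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{rem}[equation]{Remark}
\newtheorem{wrn}[equation]{Warning}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cocone}{Cocone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\uSpc}{\underline{\mathbf{Spc}}}
\newcommand{\uFun}{\underline{\operatorname{Fun}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vop}{\mathrm{vop}}
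\newcommand{\id}{\mathrm{id}}
\newcommand{\ut}{{\underline{t}}}

\title{Parametrized presheaves via relative colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shah's theorem that, over any base $\infty$-category $T$, the $T$-category of $T$-spaces is the free $T$-cocomplete $T$-category on one object. The same proof shows that parametrized presheaves form the free $T$-cocompletion. When $T$-categories are presented as cartesian fibrations, a parametrized colimit is a relative colimit that is stable under base change. This reduces both theorems to the ordinary Yoneda lemma and Lurie's relative Kan extensions, so that no parametrized theory has to be developed first.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation from $G$-spaces}: Let $G$ be a finite group. Every $G$-space is a homotopy colimit of orbits, and the orbit $G/H$ is induced from the one-point $H$-space. So if induction is counted as a kind of colimit, the point generates all $G$-spaces. Hill conjectured that it generates them freely. Shah \cite{Shah} proved this, with the orbit category of $G$ replaced by an arbitrary $\infty$-category $T$.

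We recall the statement. A \emph{$T$-category} $E$ is a presheaf of $\infty$-categories on $T$, and $E_\ut$ denotes its restriction to $T_{/t}$. The internal hom of $T$-categories has values $\uFun_T(D,E)_t=\Fun_{T_{/t}}(D_\ut,E_\ut)$. The $T$-category of $T$-spaces is
\[ \uSpc_T\colon t\mapsto \Fun((T_{/t})^\op,\Spc). \]
One calls $E$ \emph{$T$-cocomplete} if every $E_\ut$ has all small $T_{/t}$-colimits. A superscript $L$ indicates the functors that \emph{strongly preserve} colimits, meaning that they preserve them over every slice of the base (Definition~\ref{dfn:colimit}).

\begin{thm}[{\cite[Theorem 1.1]{Shah}}]\label{thm:spaces}
For every $\infty$-category $T$, the $T$-category $\uSpc_T$ is $T$-cocomplete. If $E$ is a $T$-cocomplete $T$-category, then evaluation at the $T$-final object is an equivalence of $T$-categories
\[ \uFun^L_T(\uSpc_T,E)\xrightarrow{\ \simeq\ }E. \]
\end{thm}

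Shah obtains this as the case $C=\ast_T$ of the next theorem, which we also prove. Write $C^\vop$ for the fiberwise opposite of $C$, and put $\PP_T(C)=\uFun_T(C^\vop,\uSpc_T)$.

\begin{thm}[{\cite[Theorem 11.5]{Shah}}]\label{thm:presheaves}
Let $C$ be a $T$-category with small fibers. Then $\PP_T(C)$ is $T$-cocomplete. If $E$ is $T$-cocomplete, then the $T$-Yoneda embedding induces equivalences
\[ \Fun^L_T(\PP_T(C),E)\xrightarrow{\ \simeq\ }\Fun_T(C,E),\qquad
\uFun^L_T(\PP_T(C),E)\xrightarrow{\ \simeq\ }\uFun_T(C,E), \]
whose inverses are parametrized left Kan extension.
\end{thm}

We do not assume that $T$ is small or has pullbacks, nor that $E$ is presentable or locally small.

\begin{wrn}\label{wrn:cartesian}
In \cite{Shah} a $T$-category is presented as a cocartesian fibration over $T^\op$. Here it is always presented as a \emph{cartesian fibration over $T$}. Thus $\Fun_T(D,E)\subset\Fun_{/T}(D,E)$ is the full subcategory of functors that preserve cartesian edges. Straightening identifies both presentations with presheaves of $\infty$-categories. It commutes with $-\times\Delta^n$, so it identifies the functor categories as well.
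\end{wrn}

\subsection*{Why cartesian fibrations?}
A leg of a parametrized cocone with vertex $e\in E_t$ is a map $a\to\beta^*e$ in $E_u$, for some $\beta\colon u\to t$. In the cocartesian presentation this is a zigzag $a\to\beta^*e\leftarrow e$. In the cartesian presentation $q\colon E\to T$ it is an arrow $a\to e$. Parametrized cocones therefore become ordinary cocones, and parametrized colimits become the $q$-colimits that are stable under base change. For example, induction is transport along a $q$-cocartesian edge, and its stability under base change is the double coset formula.

We can then extend a $T$-functor $C\to E$ to presheaves by an ordinary $q$-left Kan extension of total categories. Two things remain to be checked. The extension preserves cartesian edges, by base change in $E$. It also preserves colimits, because maps out of it are computed by maps of ordinary presheaves on the total category of $C$.

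\subsection*{Relation to earlier work}
The proof in \cite{Shah} rests on parametrized joins and slices, parametrized adjunctions, a pairing construction, an existence theorem for parametrized Kan extensions, and a parametrized Yoneda lemma. Martini and Wolf \cite{MW} gave a model-independent proof that is valid internally to any $\infty$-topos. They too first develop adjunctions, colimits and Kan extensions in their setting, starting from the internal Yoneda lemma of \cite{Mar}. Ben-Moshe \cite[\S2.2.3]{BM} has a short argument for a related freeness statement, which concerns only left adjoints satisfying the Beck--Chevalley condition. It uses the universal property of the $(\infty,2)$-category of spans and the $(\infty,2)$-categorical Yoneda lemma. These theories have many other uses, but none of them is needed below. From \cite{Shah} we take only definitions.

The outline of our proof is that of Lurie's proof for $T=\ast$ in \cite[\S5.1.5]{HTT}, which \cite{Shah} and \cite{MW} also follow: the cocontinuous functors are identified with the Kan extensions. Our contribution is to carry this out with unparametrized Kan extensions. The comma category and the embedding of Construction~\ref{cnstr:P} are known for ordinary categories. See the canonical stack and relative Yoneda functor of \cite{CZ} and \cite[\S2.3]{BC}, the displayed presheaves of \cite{BKS}, and the presheaf representation of \cite{MZ}. For faithful functors of ordinary categories, Garner \cite{Gar} relates final lifts, the counterpart of relative colimits, to enriched colimits.

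\subsection*{Linear overview}
\begin{itemize}
\item[(\S2)] We recall relative colimits and Lurie's theorem on relative Kan extensions.
\item[(\S3)] We express parametrized colimits as relative colimits.
\item[(\S4)] We describe parametrized presheaves by a comma category and compute their colimits.
\item[(\S5)] We prove the two theorems.
\item[(\S6)] We match our model of presheaves with the one used in Theorem~\ref{thm:presheaves}. This appendix is not needed for Theorem~\ref{thm:spaces}.
\end{itemize}

\subsection*{Notation and conventions}
Fibers, pullbacks and fibrations are meant in the homotopy invariant sense, and ``small'' means essentially small. Fix a larger universe containing $T$, $E$ and $\Spc$. We write $\widehat{\Spc}$ for its $\infty$-category of spaces, and $y\colon A\to\widehat A=\Fun(A^\op,\widehat{\Spc})$ for the Yoneda embedding. Given $q\colon E\to T$ and $\beta\colon qa\to qb$, we write $\Map_\beta(a,b)$ for the fiber of $\Map_E(a,b)\to\Map_T(qa,qb)$ over $\beta$.

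A \emph{cocone} on $f\colon K\to E$ with vertex $e$ is a transformation $\eta$ from $f$ to the constant functor at $e$. Equivalently, it is a lift $\eta\colon K\to E_{/e}$ of $f$. We write $F\eta$ for its image under a functor $F$, and $w\circ\eta$ for its composite with an arrow $w\colon e\to e'$.

We freely use straightening and its naturality in the base \cite[Appendix A]{GHN}, the Yoneda lemma, and the pointwise formula for Kan extensions of presheaves. We also use three standard facts about the classifying space $|A|$ of an $\infty$-category. The colimit of a diagram of spaces is the classifying space of the associated left fibration \cite[Corollary 3.3.4.6]{HTT}. A functor with an adjoint induces an equivalence of classifying spaces. Finally, if $A\to B$ is a functor to a space, then the fiber of $|A|\to B$ over $b$ is $|A_b|$.

\section{Relative colimits}

This section recalls what we need from \cite[\S4.3]{HTT}. Let $q\colon E\to T$ be any functor.

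\begin{rec}[{\cite[Definition 4.3.1.1]{HTT}}]
A cocone $\eta$ on $f\colon K\to E$ with vertex $e$ is a \emph{$q$-colimit} if, for every $e'\in E$, the induced square
\begin{equation}\label{eq:relcolim}
\begin{tikzcd}
\Map_E(e,e')\ar[r]\ar[d] & \lim_{k\in K^\op}\Map_E(fk,e')\ar[d]\\
\Map_T(qe,qe')\ar[r] & \lim_{k\in K^\op}\Map_T(qfk,qe')
\end{tikzcd}
\end{equation}
is a pullback.
\end{rec}

Fix a cocone $\kappa\colon K\to T_{/t}$ on $qf$. The cocones on $f$ lying over $\kappa$ form a left fibration over $E_t$. We denote its fiber at $e'$ by $\Cocone_\kappa(f,e')$.

\begin{lem}\label{lem:initial}
A $q$-colimit of $f$ over $\kappa$ is initial among the cocones on $f$ over $\kappa$. If $q$ is a cartesian fibration, then conversely an initial cocone over $\kappa$ is a $q$-colimit.
\end{lem}

\begin{proof}
For $e'\in E_t$, the map of vertical fibers of \eqref{eq:relcolim} over $\id_t$ is
$\Map_{E_t}(e,e')\to\Cocone_\kappa(f,e')$.
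The cocone is initial exactly when all these maps are equivalences. Now suppose that $q$ is cartesian, and take any $e'\in E$ and $\beta\colon t\to qe'$. Composition with the cartesian edge $\beta^*e'\to e'$ identifies the map of fibers over $\id_t$ for $\beta^*e'$ with the map of fibers over $\beta$ for $e'$. This gives the converse.
\end{proof}

In particular, let $\eta$ be a $q$-colimit over $\kappa$. Then every cocone on $f$ over $\kappa$ has the form $w\circ\eta$ with $w$ an arrow of $E_t$, and it is a $q$-colimit if and only if $w$ is an equivalence.

\begin{rec}[{\cite[Definition 4.3.2.2]{HTT}}]\label{rec:kan}
Let $\pi\colon P\to T$ be a functor, and let $j\colon C\to P$ be fully faithful. For $x\in P$, put $C_{/x}=C\times_P P_{/x}$ and let $\tau_x\colon C_{/x}\to P_{/x}$ be the projection, regarded as a cocone with vertex $x$. A functor $F\colon P\to E$ over $T$ is a \emph{$q$-left Kan extension} along $j$ if $F\tau_x$ is a $q$-colimit for every $x$.
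\end{rec}

\begin{thm}[{\cite[Proposition 4.3.2.15]{HTT}}]\label{thm:lurie}
Restriction $\Fun_{/T}(P,E)\to\Fun_{/T}(C,E)$ induces an equivalence between the following full subcategories:
\begin{enumerate}
\item the $q$-left Kan extensions along $j$;
\item the functors $f$ such that, for every $x\in P$, the diagram $C_{/x}\to C\xrightarrow{f}E$ has a $q$-colimit over $\pi\tau_x$.
\end{enumerate}
\end{thm}

This theorem involves neither cartesian edges nor base change. Remark~\ref{rem:lurie} derives it in a few lines from Kan extension of presheaves.

\section{Parametrized colimits}

We now state the definition of parametrized colimits and translate it into the language of \S2. Let $q\colon E\to T$ be a $T$-category, so that $E_\ut=E\times_T T_{/t}$.

\begin{dfn}[{\cite[Definitions 5.2, 5.13 and 11.2]{Shah}}]\label{dfn:colimit}
A \emph{$T$-diagram} in $E$ consists of an object $t\in T$, a cartesian fibration $\kappa\colon K\to T_{/t}$ with small fibers, and a $T_{/t}$-functor $K\to E_\ut$. A \emph{parametrized cocone} on it is an extension to a $T_{/t}$-functor on the fiberwise cone $K^{\underline{\triangleright}}$. Such an extension is a \emph{$T_{/t}$-colimit} if, for every $\alpha\colon s\to t$, its restriction along $T_{/s}\to T_{/t}$ is initial among the parametrized cocones on the restricted diagram. We will simply say \emph{$T$-colimit}, whatever the object $t$.

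The $T$-category $E$ is \emph{$T$-cocomplete} if every $T$-diagram in $E$ has a $T$-colimit. A $T$-functor \emph{strongly preserves $T$-colimits} if it preserves the $T$-colimits of all $T$-diagrams.
\end{dfn}

Since $T_{/t}\to T$ is a right fibration, an edge of $K$ is cartesian over $T_{/t}$ if and only if it is cartesian over $T$. Hence a $T_{/t}$-functor $K\to E_\ut$ is the same as a $T$-functor $f\colon K\to E$, and $\kappa$ is a cocone on $qf$. By a \emph{cocone on the $T$-diagram} $(\kappa,f)$ we mean an ordinary cocone on $f$ lying over $\kappa$.

\begin{cnstr}[Base change]\label{cnstr:basechange}
For $\alpha\colon s\to t$, put $\alpha^*K=K\times_{T_{/t}}T_{/s}$. The restriction of $f$ to $\alpha^*K$ is again a $T$-diagram. By the definition of a cartesian edge, $\alpha^*e\to e$ induces an equivalence
\begin{equation}\label{eq:cartesian}
E_{/\alpha^*e}\simeq E_{/e}\times_{T_{/t}}T_{/s}.
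\end{equation}
So a cocone $\eta\colon K\to E_{/e}$ over $\kappa$ pulls back to a cocone $\alpha^*\eta\colon\alpha^*K\to E_{/\alpha^*e}$. This is the unique cocone on the restricted $T$-diagram whose composite with $\alpha^*e\to e$ is $\eta|_{\alpha^*K}$.
\end{cnstr}

\begin{prp}\label{prp:dictionary}
The $\infty$-categories of parametrized cocones and of cocones on a $T$-diagram are equivalent, naturally in $E$. Under this equivalence, a cocone $\eta$ is a $T$-colimit if and only if $\alpha^*\eta$ is a $q$-colimit for every $\alpha\colon s\to t$.
\end{prp}

\begin{proof}
The cone on an $\infty$-category $A$ is naturally the pushout $(A\times\Delta^1)\sqcup_{A\times\{1\}}\ast$, by \cite[Proposition 4.2.1.2]{HTT}. Apply this fiberwise. A parametrized cocone on $(\kappa,f)$ is then a $T$-functor $\sigma\colon T_{/t}\to E$ together with a transformation $\theta\colon f\to\sigma\kappa$ over $T$.

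Since $\id_t$ is final in $T_{/t}$, the functor $\sigma\mapsto e=\sigma(\id_t)$ is an equivalence $\Fun_T(T_{/t},E)\simeq E_t$. The maps to $\id_t$ give a cocone $\epsilon$ on $\sigma$ with vertex $e$, all of whose components are cartesian. Thus $\epsilon\kappa$ is a cartesian edge of $\Fun(K,E)\to\Fun(K,T)$, by \cite[Proposition 3.1.2.1]{HTT}. It follows that $\theta\mapsto\epsilon\kappa\circ\theta$ is an equivalence from the space of transformations $\theta$ to $\Cocone_\kappa(f,e)$. This is natural in $\sigma$ and in $E$, which proves the first assertion.

The restriction of $\epsilon$ to $T_{/s}$ is the corresponding cocone for $\sigma|_{T_{/s}}$, followed by the cartesian edge $\sigma(\alpha)\to e$. So restriction of parametrized cocones corresponds to $\eta\mapsto\alpha^*\eta$. The second assertion now follows from Lemma~\ref{lem:initial}.
\end{proof}

\begin{cor}\label{cor:automatic}
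If $E$ is $T$-cocomplete, then a cocone on a $T$-diagram in $E$ is a $T$-colimit if and only if it is a $q$-colimit.
\end{cor}

\begin{proof}
Taking $\alpha=\id_t$ shows that every $T$-colimit is a $q$-colimit. For the converse, a $T$-colimit exists, and any two $q$-colimits over $\kappa$ are equivalent.
\end{proof}

\section{Presheaves}

Fix a $T$-category $p\colon C\to T$ with small fibers. In this section we build its parametrized presheaves from the ordinary presheaves on the total category $C$. For Theorem~\ref{thm:spaces} it is enough to take $p=\id_T$.

\begin{cnstr}\label{cnstr:P}
Define $h\colon T\to\widehat C$ by $ht=\Map_T(p-,t)$. Let
\[ P\subset\Fun(\Delta^1,\widehat C)\times_{\widehat C}T \]
be the full subcategory of pairs $x=(t,\,X\to ht)$ such that each map $X(c)\to\Map_T(pc,t)$ has small fibers. Put $\pi x=t$ and $Ux=X$. The functor $\pi\colon P\to T$ is a cartesian fibration, and its cartesian edges are the pullback squares \cite[Lemma 6.1.1.1]{HTT}. As in any comma category, there is a natural pullback square
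\begin{equation}\label{eq:comma}
\begin{tikzcd}
\Map_P(x,z)\ar[r]\ar[d] & \Map_{\widehat C}(Ux,Uz)\ar[d]\\
\Map_T(\pi x,\pi z)\ar[r] & \Map_{\widehat C}(Ux,h\pi z).
\end{tikzcd}
\end{equation}
The action of $p$ on mapping spaces defines a functor over $T$,
\[ j\colon C\to P,\qquad jc=(pc,\,yc\to hpc). \]
It lands in $P$ because the spaces $\Map_\beta(d,c)\simeq\Map_{C_{pd}}(d,\beta^*c)$ are small. It is a $T$-functor by the mapping space criterion for cartesian edges \cite[Proposition 2.4.4.3]{HTT}.
\end{cnstr}

\begin{lem}\label{lem:model}
The $T$-category $P$ is classified by $t\mapsto\Fun((C_\ut)^\op,\Spc)$, with functoriality given by restriction. For $c\in C_t$, the object $jc$ is the presheaf represented by $(c,\id_t)$. In particular, if $C=T$, then $P\simeq\uSpc_T$ and $j$ is the $T$-final object.
\end{lem}

\begin{proof}
Identify $\widehat C$ with the right fibrations over $C$. Then $ht$ becomes $C_\ut=C\times_TT_{/t}$. An object of $P_t$ becomes a right fibration over $C_\ut$ with small fibers, and cartesian transport becomes pullback. Now straighten over $C_\ut$. The object $jc$ is the right fibration $C_{/c}\to C_\ut$, which has a final object lying over $(c,\id_t)$.
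\end{proof}

\begin{lem}\label{lem:yoneda}
Let $x\in P_t$, and let $\tau_x$ be the cocone of Recollection~\ref{rec:kan}.
\begin{enumerate}
\item We have $\Map_P(j-,x)\simeq Ux$ over $ht$, naturally in $x$. The functor $j$ is fully faithful, and $U\tau_x$ is a colimit in $\widehat C$.
\item The functors $C_{/x}\to T_{/t}$ and $C_{/x}\to C$ form a $T$-diagram in $C$.
\item A cartesian edge $x'\to x$ over $\alpha$ induces an equivalence $C_{/x'}\simeq\alpha^*C_{/x}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) When the source object in \eqref{eq:comma} is $jc$, the bottom arrow is an equivalence by the Yoneda lemma. Hence so is the top arrow $\Map_P(jc,x)\to\Map_{\widehat C}(yc,Ux)\simeq(Ux)(c)$. Since $Uj=y$ is fully faithful, so is $j$. Moreover, $U\tau_x$ is the canonical cocone from the representable presheaves over $Ux$ to $Ux$, which is a colimit by \cite[Lemma 5.1.5.3]{HTT}.

(2) By (1), $C_{/x}\to C_\ut$ is the map of right fibrations over $C$ classified by $Ux\to ht$. It is therefore a right fibration with small fibers. So its composite with $C_\ut\to T_{/t}$ is a cartesian fibration with small fibers, in which an edge is cartesian exactly when its image in $C$ is cartesian.

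(3) Pull back the equivalence \eqref{eq:cartesian} for $P$ along $j$.
\end{proof}

The next lemma both produces relative colimits in $P$ and shows that Kan extensions preserve them.

\begin{lem}\label{lem:key}
Let $\eta$ be a cocone on $f\colon K\to P$ such that $U\eta$ is a colimit in $\widehat C$.
\begin{enumerate}
\item The cocone $\eta$ is a $\pi$-colimit.
\item If $q\colon E\to T$ is a functor and $F\colon P\to E$ is a $q$-left Kan extension along $j$, then $F\eta$ is a $q$-colimit.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), set $q=\pi$ and $F=\id_P$. Fix $e\in E$, and consider the map of presheaves on $P$
\[ \Phi=\Map_E(F-,e)\longrightarrow\Psi=\Map_T(\pi-,qe). \]
We claim that it is pulled back from a map $\Phi'\to\Psi'$ between presheaves of the form $\Map_{\widehat C}(U-,M)$.

In case (1) this is \eqref{eq:comma}. In case (2), let $j_*$ be the right adjoint of $j^*\colon\widehat P\to\widehat C$, and take $\Phi'=j_*j^*\Phi$ and $\Psi'=j_*j^*\Psi$. These have the required form, since Lemma~\ref{lem:yoneda}(1) gives
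\[ (j_*M)(z)\simeq\Map_{\widehat C}(j^*yz,M)\simeq\Map_{\widehat C}(Uz,M). \]
The units $\Phi\to\Phi'$ and $\Psi\to\Psi'$ form a square. By the pointwise formula for $j_*$, its value at $z\in P$ is the square \eqref{eq:relcolim} for the cocone $F\tau_z$. This is a pullback by hypothesis, which proves the claim.

Let $x$ be the vertex of $\eta$. Since $U\eta$ is a colimit, $\Phi'$ and $\Psi'$ carry $\eta$ to limit cones. We obtain a diagram
\[ \begin{tikzcd}
\Phi(x)\ar[r]\ar[d] & \lim_k\Phi(fk)\ar[r]\ar[d] & \lim_k\Phi'(fk)\simeq\Phi'(x)\ar[d]\\
\Psi(x)\ar[r] & \lim_k\Psi(fk)\ar[r] & \lim_k\Psi'(fk)\simeq\Psi'(x).
\end{tikzcd} \]
By the claim, the right square and the outer rectangle are pullbacks. Hence so is the left square, which is \eqref{eq:relcolim} for $F\eta$.
\end{proof}

\begin{prp}\label{prp:cocomplete}
The $T$-category $P$ is $T$-cocomplete. A cocone on a $T$-diagram in $P$ is a $T$-colimit if and only if $U$ carries it to a colimit in $\widehat C$.
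\end{prp}

\begin{proof}
Let $(\kappa\colon K\to T_{/t},f)$ be a $T$-diagram in $P$, and put $X=\colim Uf$. The transformation $Uf\to h\pi f$, followed by the cocone $h\kappa$, induces a map $X\to ht$. For $c\in C_u$ and $\beta\colon u\to t$, write $X(c)_\beta$ for the fiber of $X(c)\to\Map_T(u,t)$ over $\beta$. We claim that the map $K_\beta\to K$ from the fiber of $\kappa$ induces an equivalence
\begin{equation}\label{eq:fiberwise}
\colim_{k\in K_\beta}\Map_{P_u}(jc,fk)\xrightarrow{\ \simeq\ }X(c)_\beta.
\end{equation}

By Lemma~\ref{lem:yoneda}(1) we have $X(c)\simeq|L|$, where $L=K\times_PP_{jc/}$ is the $\infty$-category of pairs $(k,\,g\colon jc\to fk)$. The map to $\Map_T(u,t)$ sends $(k,g)$ to $\kappa(k)\circ\pi g$. Let
\[ L_0=K_u\times_{P_u}(P_u)_{jc/} \]
be the fiber of $L\to T_{u/}$ over $\id_u$. Since $\id_u$ is initial, $L_0\to L$ is fully faithful.

This inclusion has a right adjoint. Given $(k,g)$, put $\gamma=\pi g$. The edge $f(\gamma^*k)\to fk$ is cartesian, so $g$ factors through an arrow $g_0\colon jc\to f(\gamma^*k)$ of $P_u$. For $(k',g')\in L_0$, the space of maps $(k',g')\to(k,g)$ is the fiber of $\Map_\gamma(k',k)\to\Map_\gamma(jc,fk)$ over $g$. The two cartesian edges identify this with the fiber of $\Map_{K_u}(k',\gamma^*k)\to\Map_{P_u}(jc,f(\gamma^*k))$ over $g_0$. So the right adjoint sends $(k,g)$ to $(\gamma^*k,g_0)$.

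It follows that $X(c)\simeq|L_0|$. The fiber of $L_0\to\Map_T(u,t)$ over $\beta$ is $K_\beta\times_{P_u}(P_u)_{jc/}$, whose classifying space is the left side of \eqref{eq:fiberwise}. This proves the claim.

The left side of \eqref{eq:fiberwise} is a small colimit of small spaces. So $x=(t,\,X\to ht)$ lies in $P$, and by construction it is the vertex of a cocone $\eta$ on $f$ over $\kappa$ such that $U\eta$ is a colimit. Now let $\alpha\colon s\to t$, and put $X'=\colim(Uf|_{\alpha^*K})$. The cocone $U\alpha^*\eta$ induces a map
\[ X'\to X\times_{ht}hs \]
over $hs$. At $c\in C_u$ and $\beta\colon u\to s$, this is the map $X'(c)_\beta\to X(c)_{\alpha\beta}$ induced by $\alpha^*K\to K$. It is an equivalence by \eqref{eq:fiberwise}, because $(\alpha^*K)_\beta\simeq K_{\alpha\beta}$. Thus every $U\alpha^*\eta$ is a colimit. By Lemma~\ref{lem:key}(1) and Proposition~\ref{prp:dictionary}, $\eta$ is a $T$-colimit.

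Finally, any cocone on the $T$-diagram has the form $w\circ\eta$ with $w$ in $P_t$. It is a $T$-colimit if and only if $w$ is an equivalence, and $U$ carries it to a colimit if and only if $Uw$ is an equivalence. These conditions agree because $U$ is conservative on $P_t$.
\end{proof}

\section{Kan extensions}

We keep the notation of \S4, and let $q\colon E\to T$ be a $T$-cocomplete $T$-category. We identify the cocontinuous $T$-functors out of $P$ with relative Kan extensions, and then deduce the main theorems.

\begin{prp}\label{prp:main}
Let $F\colon P\to E$ be a functor over $T$ such that $Fj$ is a $T$-functor. The following are equivalent:
\begin{enumerate}
\item $F$ is a $T$-functor that strongly preserves $T$-colimits.
\item $F$ is a $q$-left Kan extension along $j$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) $\Rightarrow$ (2): Each $\tau_x$ is a $T$-colimit, by Lemma~\ref{lem:yoneda} and Proposition~\ref{prp:cocomplete}. Hence $F\tau_x$ is a $T$-colimit, and in particular a $q$-colimit.

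(2) $\Rightarrow$ (1): Let $g\colon x'\to x$ be a cartesian edge over $\alpha\colon s\to t$. Factor $Fg$ as
\[ Fx'\xrightarrow{\ w\ }\alpha^*Fx\longrightarrow Fx, \]
with $w$ in $E_s$ and the second edge cartesian. By Lemma~\ref{lem:yoneda}(2) and the hypothesis on $Fj$, the $q$-colimit $F\tau_x$ is a cocone on a $T$-diagram. It is a $T$-colimit by Corollary~\ref{cor:automatic}, so $\alpha^*(F\tau_x)$ is a $q$-colimit. The restriction of $\tau_x$ to $\alpha^*C_{/x}\simeq C_{/x'}$ is $g\circ\tau_{x'}$. The characterization of base change in Construction~\ref{cnstr:basechange} therefore gives
\[ \alpha^*(F\tau_x)\simeq w\circ F\tau_{x'}. \]
Since $F\tau_{x'}$ is also a $q$-colimit, $w$ is an equivalence. Thus $Fg$ is cartesian, and $F$ is a $T$-functor.

Now let $\eta$ be a $T$-colimit in $P$. Then $U\eta$ is a colimit by Proposition~\ref{prp:cocomplete}, so $F\eta$ is a $q$-colimit by Lemma~\ref{lem:key}(2). By Corollary~\ref{cor:automatic}, $F\eta$ is a $T$-colimit.
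\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:spaces} and \ref{thm:presheaves}]
The $T$-category $P$ is $T$-cocomplete by Proposition~\ref{prp:cocomplete}. Every $T$-functor $C\to E$ satisfies condition (2) of Theorem~\ref{thm:lurie}, by Lemma~\ref{lem:yoneda}(2) and the $T$-cocompleteness of $E$. By Proposition~\ref{prp:main}, the preimage of $\Fun_T(C,E)$ under the equivalence of Theorem~\ref{thm:lurie} is $\Fun_T^L(P,E)$. We conclude that
\begin{equation}\label{eq:global}
j^*\colon\Fun^L_T(P,E)\xrightarrow{\ \simeq\ }\Fun_T(C,E).
\end{equation}

Next, the fiber at $t$ of the $T$-functor $j^*\colon\uFun^L_T(P,E)\to\uFun_T(C,E)$ is
\[ \Fun^L_{T_{/t}}(P_\ut,E_\ut)\to\Fun_{T_{/t}}(C_\ut,E_\ut). \]
We have $(T_{/t})_{/\alpha}\simeq T_{/s}$, naturally in $\alpha\colon s\to t$. So $E_\ut$ is $T_{/t}$-cocomplete, and Lemma~\ref{lem:model} identifies $P_\ut$ with Construction~\ref{cnstr:P} applied to $C_\ut\to T_{/t}$. By the same lemma, the two fully faithful embeddings of $C_\ut$ have the same essential image, so they agree up to a $T_{/t}$-equivalence of $C_\ut$. The displayed functor is therefore an equivalence, by \eqref{eq:global} over the base $T_{/t}$. Hence $j^*$ is an equivalence of $T$-categories.

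For $C=T$ this is Theorem~\ref{thm:spaces}, by Lemma~\ref{lem:model}. For general $C$ it gives the equivalences of Theorem~\ref{thm:presheaves}, by Lemma~\ref{lem:comparison} below.

It remains to identify the inverse. By Proposition~\ref{prp:dictionary}, lifts to $P_{/x}$ classify parametrized cocones with vertex $x$. So $C_{/x}\to T_{/t}$ is the parametrized comma category of $C$ over $x$, and $\tau_x$ is its canonical cocone. The extension $F$ carries every $\tau_x$ to a $T$-colimit, and this is the pointwise condition that defines a parametrized left Kan extension \cite[Definition 10.1]{Shah}.
\end{proof}

\begin{rem}\label{rem:lurie}
Theorem~\ref{thm:lurie} itself follows from the formula used in Lemma~\ref{lem:key}. For a functor $a\colon A\to T$, put
\[ H_A=\Map_T(a-,q-),\qquad \mathcal M(A)=\Fun(A^\op\times E,\widehat{\Spc})_{/H_A}. \]
By the Yoneda lemma, $F\mapsto M_F=\Map_E(F-,-)$ is fully faithful on $\Fun(A,E)^\op$, and $\Map(M_F,H_A)\simeq\Map(a,qF)$. So $\Fun_{/T}(A,E)^\op$ is the full subcategory of $\mathcal M(A)$ on those $M$ for which each $M(x,-)$ has a universal element lying over an equivalence of $T$.

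The restriction $j^*\colon\mathcal M(P)\to\mathcal M(C)$ has the right adjoint $R(M)=j_*M\times_{j_*H_C}H_P$. This is fully faithful, because the counit $j^*j_*\to\id$ is an equivalence. Now compare the pointwise formula for $j_*$ with \eqref{eq:relcolim}. The unit $M_F\to Rj^*M_F$ is an equivalence exactly when $F$ is a $q$-left Kan extension. The object $R(M_f)$ lies in $\Fun_{/T}(P,E)^\op$ exactly when $f$ satisfies condition (2) of Theorem~\ref{thm:lurie}. Thus $j^*$ and $R$ restrict to the asserted equivalence.
\end{rem}

\section{Appendix: Comparison of Yoneda embeddings}

Here we check that Construction~\ref{cnstr:P} agrees with the definitions used in Theorem~\ref{thm:presheaves}.

If $A\to T$ is a cartesian fibration, then $A^\op\to T^\op$ is the cocartesian presentation of $A^\vop$. The description of $T$-objects in \cite[\S7]{BDGNS} thus says that there is an equivalence
\begin{equation}\label{eq:objects}
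\Fun_T(A^\vop,\uSpc_T)\simeq\Fun(A^\op,\Spc),
\end{equation}
natural in $A$. This equivalence is already part of the definition of the $T$-Yoneda embedding $j'\colon C\to\PP_T(C)$ in \cite[\S10]{BDGNS} and \cite[\S11]{Shah}. Namely, it turns the left fibration of fiberwise twisted arrows of $C$ into a $T$-functor $C^\vop\times_TC\to\uSpc_T$, and $j'$ is the adjoint of that functor.

\begin{lem}\label{lem:comparison}
There is an equivalence of $T$-categories $\PP_T(C)\simeq P$ under which $j'\simeq j\phi$ for a $T$-equivalence $\phi\colon C\to C$.
\end{lem}

\begin{proof}
Taking $A=C_\ut$ in \eqref{eq:objects} gives
\[ \PP_T(C)_t\simeq\Fun_T((C_\ut)^\vop,\uSpc_T)\simeq\Fun((C_\ut)^\op,\Spc), \]
naturally in $t$. So $\PP_T(C)\simeq P$ by Lemma~\ref{lem:model}.

Let $c\in C_t$. By definition, the restriction of the presheaf $j'c$ to the fiber $C_u$ over $\beta\colon u\to t$ is $\Map_{C_u}(-,\beta^*c)$, naturally in $c$. Cartesian edges act on $j'c$ by applying the transition functors of $C$ to arrows. Since $jc$ is represented by $(c,\id_t)$, the element $\id_c$ determines a map $jc\to j'c$. Over $\beta$, this is an endomorphism of $\Map_{C_u}(-,\beta^*c)$ that sends the identity to $\beta^*(\id_c)\simeq\id$. It is therefore an equivalence.

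Since $j$ is fully faithful, we get $j'\simeq j\phi$ for a $T$-functor $\phi$ with $\phi c\simeq c$ in $C_t$ for all $t$ and all $c\in C_t$. After restricting presheaves along $C_t\to C_\ut$, both $j_t$ and $j'_t$ become the ordinary Yoneda embedding of $C_t$. Hence $\phi_t$ is fully faithful as well as essentially surjective, and $\phi$ is a $T$-equivalence.
\end{proof}

\end{document}
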